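\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Indecomposable loop spaces]
  {Poincar\'{e} Duality complexes with indecomposable loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Theriault, extending work of Beben and Wu, decomposed the loop spaces
of certain highly connected Poincar\'{e} Duality complexes, and similar
decompositions are now known for many other families. We show that in general
no decomposition exists. For every odd prime $p$ we construct a closed,
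simply-connected, rationally hyperbolic manifold whose loop space is atomic at
$p$. We also give a rationally hyperbolic three-cell complex whose loop space is
indecomposable both at $2$ and integrally.
\end{abstract}

\maketitle

\section{Introduction}

A loop space decomposition of a simply-connected finite complex $X$ is a
homotopy equivalence between $\Omega X$ and a product of simpler spaces.
In~\cite{HT} Huang and Theriault, extending~\cite{BW}, obtained one for each
$(2n-2)$-connected $(4n-1)$-dimensional Poincar\'{e} Duality complex $M$ with
$n\geq 2$ and $H^{2n}(M;\Z)$ finite of odd order. They also showed that
$\Omega M$ is a retract of the loops on a finite suspension. Decompositions are
known for many other Poincar\'{e} Duality complexes~\cite{BB,BT,ST,T}, and the
top cell has recently been studied away from a finite set of primes
in~\cite{BCHST}.

Behind this work is a question of existence: if the homology of $\Omega X$ grows
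exponentially, must $\Omega X$ decompose? The evidence has been positive. The
answer is yes for wedges of spheres by the Hilton-Milnor Theorem, for Moore
spaces by~\cite{CMN} and, one prime at a time, for all suspensions by the work of
Selick and Wu~\cite{SW}. Anick~\cite{A2} conjectured that away from finitely many
primes $\Omega X$ is always a product of spaces from a short list. Indecomposable
loop spaces of finite complexes do occur, for example
$\Omega Sp(2)$~\cite{Ho,Hu}, but in all the earlier examples that we know of the
homology has polynomial growth.

We show that the answer is no, at every prime, and that at odd primes it is no
even for closed manifolds. Recall that $X$ is \emph{rationally hyperbolic} if
$\pi_{*}(X)\otimes\mathbb{Q}$ is infinite dimensional, in which case it grows
exponentially. A space is \emph{atomic at $p$} if every self-map of its
$p$-localization which is an isomorphism on the least nonvanishing reduced
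mod-$p$ homology group is a homotopy equivalence.

\begin{theorem}
\label{main}
Let $p$ be an odd prime and let $b=2(p-1)(2p-1)$. There is a closed, smooth,
stably parallelizable, $(b-1)$-connected manifold $M$ of dimension $3b$, with
torsion free homology, such that:
\begin{itemize}
\item[(a)] $M$ is rationally hyperbolic;
\item[(b)] $\Omega M$ is atomic at $p$, and every retract of $\Omega M_{(p)}$ is
either contractible or the whole space;
\item[(c)] localized at $p$, $\Sigma^{\infty}\Omega M$ is not a retract of a
wedge of finite spectra, so $\Omega M$ is not a retract of $\Omega\Sigma A$ for
any connected finite complex $A$.
\end{itemize}
\end{theorem}

The first example is a $19$-connected $60$-manifold, at the prime $3$.
Rationally, $\Omega M$ is a product of exponentially many spheres and loops on
spheres. Part~(b) says that at $p$ not one of these splits off, and nor does
anything else. Part~(c) says that the retraction in~\cite{HT} has no general
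analogue either. The proof uses only the cohomology of $M$; see
Theorem~\ref{PD}.

If Poincar\'{e} Duality is not required then the examples can be very small. Let
$\alpha_{1}$ be a suspension of the first element of order $p$ in
$\pi_{*}(S^{3})$.

\begin{theorem}
\label{small}
The following hold:
\begin{itemize}
\item[(a)] if $p$ is odd, $q=2p-2$, and $X=S^{q}\cup e^{2q}$ has attaching map
$\alpha_{1}+p[\iota,\iota]$, then $H_{*}(\Omega X;\Fp)$ is a tensor algebra on
two generators and $\Omega X$ is atomic at $p$;
\item[(b)] there is a rationally hyperbolic complex
$X=S^{6}\cup e^{8}\cup e^{12}$ such that $\Omega X$ is atomic at $2$ and,
integrally, is not a product of two noncontractible spaces.
\end{itemize}
\end{theorem}

The relation between dimension and connectivity in Theorem~\ref{main} is within
one of the best possible.

\begin{proposition}
\label{range}
Let $p$ be odd and let $M$ be a closed, stably parallelizable,
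$(b-1)$-connected manifold of dimension at most $3b-2$, for any $b\geq 3$. If
$\dim H_{*}(M;\Fp)\geq 5$ then $\Omega M_{(p)}$ is a product of two
noncontractible spaces.
\end{proposition}

The difficulty in Theorems~\ref{main} and~\ref{small} is that a self-map of
$\Omega X$ need not be an $H$-map, so there is no evident relation between its
effect on the generators of $H_{*}(\Omega X;\Fp)$ and its effect on long products
of them. We produce a relation in two steps. First, the reduced powers act on the
generators through a small unipotent group. Invariant theory shows that a degree
preserving map which commutes with this group must, to leading order, commute
with an entire special linear or special orthogonal group. Second, the Bockstein
sends one generator to the square of another. Its conjugates under the larger
group generate the inner derivations by all Lie elements of length at least two.
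A map commuting with these is a scalar on the primitives.

The idea that Steenrod operations between words of different lengths obstruct
splittings is familiar from~\cite{Ho,Hu}. The notion of an epimorphic subgroup is
taken from Bien and Borel~\cite{BiBo}, and our use of instability is close to
Sukhanov's description of observable subgroups~\cite{Su}. The bracket calculation
in Lemma~\ref{inner} is an odd degree counterpart of calculations with symplectic
derivations that arise for Torelli groups~\cite{Ha}.

We do not obtain a manifold with an atomic loop space at the prime $2$, and we
make no claim about iterated loop spaces. Each of our examples concerns one
prime, so they have no bearing on statements about almost all primes.

\section{Preliminary results}
\label{sec:prelim}

Let $k$ be an algebraic closure of $\Fp$. Algebraic groups are reduced and
defined over $k$, and their modules are rational and finite dimensional. Homology
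has coefficients in $k$ unless others are shown.

Let $V$ be a finite dimensional, positively graded vector space that is not
concentrated in one degree, and let $\mu$ be the mean of the degrees in a
homogeneous basis. Let $\delta\colon k^{\times}\to SL(V)$ be the cocharacter
acting in degree $j$ by $t^{c(j-\mu)}$, where $c>0$ is chosen to make the
exponents integers. By a \emph{weight} we mean a weight of $\delta$. For a graded
subspace $F$ let $\wt(F)$ be the sum of its weights, counted with multiplicity.
Note that $\wt(V)=0$.

Let $H\subseteq SL(V)$ be a closed connected subgroup normalized by $\delta$, and
let $B=H\cdot\delta(k^{\times})$. Say that $V$ is \emph{stable} if $\wt(F)<0$ for
every graded $H$-submodule $F$ other than $0$ and $V$. Say that $B$ is
\emph{epimorphic} in a group $G\supseteq B$ if, in every $G$-module, each vector
fixed by $B$ is fixed by $G$.

Let $G\subseteq SL(V)$ be connected and reductive. For cocharacters
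$\lambda,\lambda'$ of a torus in $G$, let $(\lambda,\lambda')$ be the sum of the
products of their exponents on a common eigenbasis of $V$, and let
$\|\lambda\|^{2}=(\lambda,\lambda)$. Let $F_{r}(\lambda)\subseteq V$ be the sum
of the eigenspaces of $\lambda$ with exponent at least $r$. These subspaces are
preserved by the parabolic subgroup $P(\lambda)$. We use the following result of
Kempf~\cite[Theorem 3.4 and Corollary 3.5]{K}.

\begin{theorem}
\label{kempf}
Let $u$ be a vector in a $G$-module whose orbit is not closed. For each
nontrivial cocharacter $\lambda$ such that the curve $t\mapsto\lambda(t)u$
extends over $t=0$, let $a(\lambda)$ be its order of contact at $t=0$ with
$\overline{Gu}\setminus Gu$. Then $a(\lambda)/\|\lambda\|$ attains a positive
maximum. The parabolic subgroup $P=P(\lambda)$ is the same for all maximizing
$\lambda$, it contains the stabilizer of $u$, and every maximal torus of $P$
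contains a maximizing cocharacter.\qed
\end{theorem}

\begin{lemma}
\label{stabilizer}
Suppose that $B\subseteq G$ and $V$ is stable. Let $u$ be a vector in a
$G$-module that is fixed by $B$, and let $K$ be the identity component of its
stabilizer. Then $K$ is semisimple and acts irreducibly on $V$.
\end{lemma}

\begin{proof}
Suppose that $Gu$ is not closed. By Theorem~\ref{kempf}, $B\subseteq P$ and there
is a maximizing $\lambda$ in a torus containing the image of $\delta$. As
$\delta$ fixes $u$, we have $a(N\lambda\pm\delta)=Na(\lambda)$ for every $N>0$.
Maximality gives $\|N\lambda\pm\delta\|\geq N\|\lambda\|$ for all $N$, so
$(\lambda,\delta)=0$. On the other hand, since $\wt(V)=0$,
\[(\lambda,\delta)=\sum_{r\in\Z}\wt(F_{r}(\lambda)).\]
Each $F_{r}(\lambda)$ is a $B$-submodule and at least one is proper and nonzero,
so the sum is negative. This is a contradiction.

Hence $Gu$ is affine, and $K$ is reductive by~\cite{R}. Stability implies that
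$V$ is not a direct sum of two nonzero $B$-submodules. So the central torus of
$K$ acts by scalars, and is trivial since it lies in $SL(V)$. Thus $K$ is
semisimple. It therefore acts trivially on the top exterior power of any
$K$-submodule $F$. This gives $\wt(F)=0$, so $F$ is $0$ or $V$.
\end{proof}

\begin{lemma}
\label{negative}
Suppose that $B$ is epimorphic in $G$, that $G$ acts irreducibly on $V$, and that
$H$ fixes a nonzero vector $v\in V$ of negative weight. Then in any $G$-module an
$H$-fixed vector of positive weight is zero.
\end{lemma}

\begin{proof}
Let $u\neq 0$ be $H$-fixed of weight $r>0$, and let $v$ have weight $-s$. Then
$u^{\otimes s}\otimes v^{\otimes r}$ is fixed by $B$, and hence by $G$. So $G$
preserves the line through $v$, contradicting irreducibility.
\end{proof}

The group $H$ will come from the Steenrod algebra. Let $\Gamma$ be the group of
$k$-points of the Hopf algebra $\Fp[\xi_{1},\xi_{2},\ldots]$ dual to the algebra
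of reduced powers, or dual to the whole Steenrod algebra if $p=2$. It acts
naturally on homology, compatibly with products. So if $X$ is simply-connected
then $\Gamma$ acts on $U=H_{*}(\Omega X)$ by algebra automorphisms preserving the
augmentation ideal $U^{+}$.

Suppose that $V=U^{+}/(U^{+})^{2}$ is finite dimensional and let $H$ be the image
of $\Gamma$ in $GL(V)$. Then $H$ is closed, connected and unipotent, it is
normalized by $\delta$, and it fixes the elements of least degree. Since $k$ is
infinite, a subspace is an $H$-submodule if and only if it is closed under the
duals of the reduced powers, or of the squares if $p=2$. For odd $p$, the tangent
vectors $\partial/\partial\xi_{1}$ and $\partial/\partial\xi_{2}$ show that
$\Lie(H)$ contains the duals of $\cP^{1}$ and
$\cP^{\Delta_{2}}=\cP^{p}\cP^{1}-\cP^{1}\cP^{p}$.

Finally, suppose that $X$ has only even dimensional cells. Its Adams-Hilton
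model~\cite{AH} is a differential tensor algebra over $\Z$, quasi-isomorphic to
the chains on $\Omega X$, with a generator of degree $j-1$ for each $j$-cell,
$j>0$. The differential has no linear part and its quadratic part is dual, up to
sign, to the cup product. A generator that is a mod-$p$ cycle has the class of
its cell as its homology suspension. As the homology suspension commutes with
Steenrod operations, this will let us read off $H$ from $H^{*}(X)$.

\section{A criterion for atomicity}
\label{sec:criterion}

In this section $V$ is concentrated in odd degrees, and the triple $(V,U,G)$ is
of one of two types.
\begin{itemize}
\item[(A)] The prime $p$ is odd, $\dim V$ is even and at least $4$,
$\omega\in V\otimes V$ is a homogeneous nondegenerate symmetric tensor,
$U=T(V)/(\omega)$, and $G=SO(V)$. Here $V$ has the symmetric bilinear form
$\langle\ ,\ \rangle$ for which $\omega=\sum e_{i}^{2}$ in an orthonormal basis.
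\item[(B)] Either $p$ is odd and $\dim V=2$, or $p=2$ and $\dim V=3$. In both
cases $U=T(V)$ and $G=SL(V)$.
\end{itemize}
In each type $G$ contains the image of $\delta$ and acts on $U$. Make $U$ a Hopf
algebra with $V$ primitive, and write $U_{m}$ for the span of the words of length
$m$. Brackets and derivations are graded by the parity of length, which is also
the parity of degree.

Let $L_{1}=V$, let $L_{2}$ be the span of the squares $v^{2}$ for $v\in V$, and
let $L_{m}=[V,L_{m-1}]$ for $m\geq 3$. Then $L=\bigoplus L_{m}$ is closed under
brackets. By~\cite[Section 6]{MM}, the module of primitives $PU$ is the
restricted Lie algebra generated by $V$. So it is spanned by $L$ and the iterated
$p^{th}$ powers of elements of $L$, these elements being of even length if $p$ is
odd.

For $v\in V$ and $f\in V^{*}$, let $D_{f,v}$ be the odd derivation of $T(V)$ with
$D_{f,v}(u)=f(u)v^{2}$ for $u\in V$. Then
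\begin{equation}
\label{square}
D_{f,v}(u^{2})=f(u)[v^{2},u].
\end{equation}
Call $D_{f,v}$ \emph{elementary} if $f$ and $v$ are nonzero, $f(v)=0$ and, in
type~(A), $f$ is a multiple of $\langle\ ,v\rangle$. In type~(A) an elementary
derivation sends $\omega$ to a multiple of $[v^{2},v]=0$, so it is defined on
$U$. Up to scalars, $G$ permutes the elementary derivations transitively.

\begin{lemma}
\label{inner}
Let $\psi$ be a length preserving linear endomorphism of $U$ that commutes with
$G$ and with one elementary derivation. Then $\psi$ commutes with $\ad(u)$ for
every primitive $u\in U_{m}$ with $m\geq 2$.
\end{lemma}

\begin{proof}
The derivations commuting with $\psi$ form a Lie superalgebra $\mathfrak{g}$,
which contains $\Lie(G)$ and all elementary derivations. Let $I$ be the set of
$u$ with $\ad(u)\in\mathfrak{g}$. It is a $G$-invariant subspace, closed under
brackets and under the $p^{th}$ powers described above. Since
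$[D,\ad(u)]=\ad(Du)$, it is also closed under elementary derivations. It suffices
to show that $L_{m}\subseteq I$ for $m\geq 2$.
\medskip

\noindent
\textit{Step 1: $L_{2}\subseteq I$ in type} (A). For $v,w\in V$ define a linear
map $R_{v,w}\colon V\to U_{3}$ by
\[R_{v,w}(u)=\langle u,w\rangle[v^{2},w]+\langle u,v\rangle[w^{2},v].\]
This is symmetric in $v$ and $w$ and homogeneous of degree two in each. The
identities $[v^{2},v]=0$ and $[vw+wv,v]=-[v^{2},w]$ give $R_{v,w+tv}=R_{v,w}$. So
for independent $v,w$ the map $R_{v,w}$ depends, up to a nonzero scalar, only on
the plane they span.

A nondegenerate plane has a basis of isotropic vectors $v,w$ with
$\langle v,w\rangle=1$. By~(\ref{square}), $R_{v,w}$ is then the restriction to
$V$ of the bracket of $D_{\langle\ ,v\rangle,v}$ and
$D_{\langle\ ,w\rangle,w}$. Hence, for an orthonormal basis $\{e_{i}\}$, the map
$\sum_{j\neq 1}R_{e_{1},e_{j}}$ is the restriction of an element of
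$\mathfrak{g}$. It sends $e_{j}$ to $[e_{1}^{2},e_{j}]$ for $j\neq 1$, and it
sends $e_{1}$ to $[\omega-e_{1}^{2},e_{1}]=0$. So this element is
$\ad(e_{1}^{2})$. The squares of unit vectors span $L_{2}$, giving
$L_{2}\subseteq I$.
\medskip

\noindent
\textit{Step 2: $L_{2}\subseteq I$ in type} (B). If $p$ is odd, let $x,y$ be a
basis. The bracket $[D_{y^{*},x},D_{x^{*},y}]$ sends $x$ to $[x^{2},y]$ and $y$
to $[y^{2},x]$, so it equals $-\ad(xy+yx)$. The $G$-orbit of $xy+yx$ spans
$L_{2}$.

If $p=2$, let $x,y,z$ be a basis. The bracket $[D_{y^{*},x},D_{z^{*},y}]$ kills
$x$ and $y$ and sends $z$ to $[x^{2},y]$. Take its bracket with the element of
$\Lie(G)$ that sends $y$ to $z$ and kills $x$ and $z$. The result kills $x$,
sends $y$ to $[x^{2},y]$ and sends $z$ to $[x^{2},z]$, so it equals $\ad(x^{2})$.
The $G$-orbit of $x^{2}$ spans $L_{2}$.
\medskip

\noindent
\textit{Step 3: higher lengths}. Let $E_{m}$ be the span of the $D(L_{m-1})$ for
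$D$ elementary. We claim that, for $m\geq 3$,
\begin{equation}
\label{span}
L_{m}\subseteq E_{m}+\sum_{i+j=m,\ i,j\geq 2}[L_{i},L_{j}].
\end{equation}
If $D_{f,v}$ is elementary then $[v^{2},V]\subseteq E_{3}$ by~(\ref{square}),
since the vectors outside $\ker f$ span $V$. This settles $m=3$ in type~(B).

In type~(A), a quadratic form that vanishes on all isotropic vectors is a
multiple of the given one. So the squares of isotropic vectors span the kernel of
the contraction $\langle\ ,\ \rangle$ on symmetric tensors. If $u$ is not
isotropic then $L_{2}$ is spanned by these squares and $u^{2}$. As $[u^{2},u]=0$,
we obtain $[L_{2},u]\subseteq E_{3}$. Such vectors $u$ span $V$, which settles
$m=3$.

For $m\geq 4$, bracket the inclusion for $L_{m-1}$ with $u\in V$. The terms
$[u,[L_{i},L_{j}]]$ are dealt with by the Jacobi identity. For $w\in L_{m-2}$ we
have $[u,Dw]=[Du,w]-D[u,w]$, where $Du\in L_{2}$. This proves~(\ref{span}), and
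$L_{m}\subseteq I$ follows by induction.
\end{proof}

\begin{proposition}
\label{scalar}
A map $\psi$ as in Lemma~\ref{inner} acts on $PU$ by a scalar.
\end{proposition}

\begin{proof}
By Schur's Lemma $\psi$ acts on $V$ by a scalar $\ell$. If $D_{f,v}$ is
elementary then $v^{2}\in D_{f,v}(V)$, so $\psi(v^{2})=\ell v^{2}$. Let
$u\in U_{m}$ be primitive, with $m\geq 2$. Applying Lemma~\ref{inner} to $v^{2}$
and to $u$ gives
\[[\psi(u),v^{2}]=\psi([u,v^{2}])=[u,\psi(v^{2})]=\ell[u,v^{2}].\]
So $u'=\psi(u)-\ell u$ commutes with each such $v^{2}$.

In type~(A), choose a basis of isotropic vectors with
$\omega=\sum(x_{i}y_{i}+y_{i}x_{i})$. The words not containing $x_{1}y_{1}$ form
a basis of $U$. Let $v$ be $x_{2}$ or $y_{2}$. In type~(B), use the basis of all
words and let $v$ be either of two different letters. In both types,
multiplication by $v$ on either side takes basis words to basis words.

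Suppose that $u'$ involves a word that is not a power of $v$. Among such words
choose one, $w$, with the longest initial string of $v$'s. Then $v^{2}w$ occurs
in $v^{2}u'$ but not in $u'v^{2}$, a contradiction. So $u'$ is a multiple of
$v^{m}$ for two different letters $v$, implying that $u'=0$.
\end{proof}

\begin{theorem}
\label{criterion}
Let $X$ be a $2$-connected finite complex such that $H_{*}(\Omega X)$ is a Hopf
algebra $U$ of type {\rm (A)} or {\rm (B)}. Suppose that the Bockstein $\beta$ is
an elementary derivation and that $B=H\cdot\delta(k^{\times})$ is an epimorphic
subgroup of $G$. Then, localized at $p$:
\begin{itemize}
\item[(a)] $\Omega X$ is atomic;
\item[(b)] every retract of $\Omega X$ is contractible or the whole space;
\item[(c)] $\Sigma^{\infty}\Omega X$ is not a retract of a wedge of finite
spectra.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\varphi$ be any degree preserving linear endomorphism of $U$ that commutes
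with $\Gamma$ and $\beta$. Write $\varphi_{m,n}\colon U_{m}\to U_{n}$ for its
components. As a vector in the $G$-module $\operatorname{Hom}(U_{m},U_{n})$,
$\varphi_{m,n}$ has weight $c\mu(m-n)$. An element $\gamma\in\Gamma$ acts on $U$
as $\sum_{j\geq 0}\gamma_{j}$, where $\gamma_{j}$ raises length by $j$ and
$\gamma_{0}$ is the action of the image of $\gamma$ in $H$. Thus
\begin{equation}
\label{components}
\sum_{j\geq 0}\gamma_{j}\,\varphi_{m,n-j}
   =\sum_{j\geq 0}\varphi_{m+j,n}\,\gamma_{j}.
\end{equation}

Suppose that $\varphi_{m,n}\neq 0$ for some $n<m$. Take $n$ least and then $m$
greatest, which is possible because $U_{n}$ is bounded in degree. Only the terms
with $j=0$ survive in~(\ref{components}), so $\varphi_{m,n}$ is fixed by $H$. Its
weight is positive, contradicting Lemma~\ref{negative}. Therefore $\varphi$ does
not lower length.

Now~(\ref{components}) shows that $\varphi_{m,m}$ is fixed by $H$. It has weight
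zero, so it is fixed by $B$ and hence by $G$. Since $\beta$ raises length by
exactly one, $\psi=\bigoplus\varphi_{m,m}$ also commutes with $\beta$. Let $\ell$
be the scalar given by Proposition~\ref{scalar}. The length components of a
primitive are primitive, so if $u\in PU$ has shortest nonzero component $u_{m}$
then
\begin{equation}
\label{leading}
\varphi(u)=\ell u_{m}+(\text{terms of length greater than $m$}).
\end{equation}
In particular $\varphi$ acts by $\ell$ in the least positive degree of $U$, and
if $\ell\neq 0$ then $\varphi$ is injective on $PU$.

For~(a), let $\varphi$ be induced by a self-map with $\ell\neq 0$. It is a map of
connected coalgebras that is injective on primitives, so it is injective. As $U$
has finite type, $\varphi$ is an isomorphism and the self-map is a homotopy
equivalence.

For~(b), let $\varphi$ be the idempotent given by a retract $R$. If $\ell\neq 0$
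then $R$ is the whole space by~(a). If $\ell=0$ then~(\ref{leading}) shows that
$\varphi$ fixes no nonzero primitive. A nonzero class of least degree in
$\widetilde{H}_{*}(R)$ would be such a primitive, so $R$ is contractible.

For~(c), suppose that there is such a retraction. The image of the bottom
homology group of $\Omega X$ lies in a finite subwedge. Projecting to this
subwedge gives a map $\varphi$ of finite rank with $\ell=1$. It is injective on
$PU$. But $PU$ is infinite dimensional, since it contains $v^{2p^{j}}\neq 0$ for
all $j$, where $v$ is a letter as in the proof of Proposition~\ref{scalar}.
\end{proof}

\section{The case when $X$ has two or three cells}
\label{sec:small}

To recognize hyperbolic spaces we use the following inequality
\cite[Section 32]{FHT}. If a simply-connected $n$-dimensional finite complex is
not rationally hyperbolic, then the degrees in a homogeneous basis of
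$\pi_{even}\otimes\mathbb{Q}$ add up to at most $n$.

\begin{proof}[Proof of Theorem~\ref{small}]
For~(a), the attaching map has Hopf invariant $\pm 2p$, so the Adams-Hilton model
is $T(x,y)$ with $|x|=q-1$, $|y|=2q-1$ and $dy=\pm 2px^{2}$. Thus
$H_{*}(\Omega X)=T(x,y)$, the generators are primitive for degree reasons, and
$\beta$ is elementary. Stably the attaching map is $\alpha_{1}$, so $\cP^{1}$
acts nontrivially on $X$. Therefore $H$ is a nontrivial connected unipotent
subgroup of $SL_{2}$, and $B$ is a Borel subgroup. It is epimorphic because
$SL_{2}/B$ is projective. Now apply Theorem~\ref{criterion}.

For~(b), since $\pi_{10}(S^{6})=0$ there is a map
$S^{11}\to S^{6}\cup_{\eta}e^{8}$ whose composite with the pinch map to $S^{8}$
is $\nu$. In its cofibre the square of the bottom class vanishes mod $2$, because
$Sq^{6}=Sq^{2}Sq^{4}+Sq^{5}Sq^{1}$. After adding a multiple of
$[\iota_{6},\iota_{6}]$ to the map we may assume that this square is twice a
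generator. Let $X$ be the cofibre. It has rational homotopy in degrees $6$ and
$8$, and $6+8>12$, so it is rationally hyperbolic.

The Adams-Hilton model is $T(x,y,z)$, with generators of degrees $5,7,11$, with
$dx=dy=0$ and $dz=\pm 2x^{2}$. For $p=2$ the homology is therefore of type~(B),
the generators being primitive for degree reasons, and $\beta$ is elementary. The
operations $Sq^{2}$ and $Sq^{4}$ show that the only proper nonzero graded
$H$-submodules of $V$ are spanned by $x$ and by $x,y$. Their mean degrees are
less than $\mu=23/3$, so $V$ is stable.

Let $K\subseteq SL_{3}$ be a group as in Lemma~\ref{stabilizer}. It is semisimple
and contains the image of $\delta$. The weights on $V$ are proportional to
$-4,-1,5$. They are not symmetric about $0$, so $K$ does not have rank one. Hence
$K=SL_{3}$. Thus $B$ is epimorphic, and Theorem~\ref{criterion} applies at $2$.

Suppose that $\Omega X\simeq Y\times Z$ integrally. By Theorem~\ref{criterion}
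one factor, say $Z$, is contractible at $2$, and so also rationally. Over a field
of characteristic other than $2$, the model is the coproduct of $T(y)$ and
$T(x,z;dz=x^{2})$. The latter is the cobar construction on the dual of a
truncated polynomial algebra of height three, so its homology has Poincar\'{e}
series $(1+t^{5})/(1-t^{16})$. Thus the Betti numbers of $\Omega X$ are the same
over all such fields, and $H_{*}(\Omega X;\Z)$ has no odd torsion. Hence
$\widetilde{H}_{*}(Z;\Z)=0$, and $Z$ is contractible.
\end{proof}

\section{The case when $M$ is a Poincar\'{e} Duality complex}
\label{sec:PD}

In this section and the next, $p$ is odd, $q=2p-2$ and $b=(2p-1)q$.

\begin{theorem}
\label{PD}
Let $M$ be a simply-connected $3b$-dimensional Poincar\'{e} Duality complex whose
integral homology is $\Z$ in degrees $0$, $3b$ and $b+iq$ for
$0\leq i\leq 2p-1$, and is zero otherwise. Let $x_{i}$ generate
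$H^{b+iq}(M;\Z)$. Suppose that:
\begin{itemize}
\item[(i)] $\langle x_{0}^{3},[M]\rangle$ is divisible by $p$ but not by $p^{2}$;
\item[(ii)] $\cP^{1}x_{i}\neq 0$ for $0\leq i\leq 2p-2$, $i\neq p-1$;
\item[(iii)] $\cP^{p}x_{i}\neq 0$ for $0\leq i\leq p-1$, $i\neq(p-1)/2$;
\item[(iv)] $\cP^{\Delta_{2}}x_{0}\neq 0$.
\end{itemize}
Then $M$ is rationally hyperbolic and the conclusions of Theorem~\ref{criterion}
hold for $\Omega M$.
\end{theorem}

The proof occupies the next three lemmas.

\begin{lemma}
\label{loophomology}
The Hopf algebra $H_{*}(\Omega M)$ is of type {\rm (A)}, where $V$ has a basis
$v_{0},\ldots,v_{2p-1}$ whose suspensions are dual to the $x_{i}$. The Bockstein
is elementary and $H\subseteq SO(V)$.
\end{lemma}

\begin{proof}
Give $M$ a minimal cell structure. The Adams-Hilton model has generators $v_{i}$
of degree $b+iq-1$ and $w$ of degree $3b-1$. For degree reasons $dv_{i}=0$ if
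$i<2p-1$, while $dv_{2p-1}=\kappa v_{0}^{2}$. By Poincar\'{e} Duality,
$\kappa=\pm\langle x_{0}^{3},[M]\rangle$.

Words of length three in the $v_{i}$ have odd degree, and longer words have
degree greater than $3b-2$. So $\omega=dw$ is quadratic. It is dual to the cup
product pairing, and is therefore symmetric and nondegenerate. Its leading
monomial $v_{2p-1}v_{0}$ has no overlap with itself. By~\cite{A1}, this implies
that the mod-$p$ model, in which $dw=\omega$ is the only nonzero differential on
generators, has homology $T(V)/(\omega)$.

The $v_{i}$ are primitive for degree reasons. By~(i), $\beta v_{2p-1}$ is a
nonzero multiple of $v_{0}^{2}$, and $\beta$ kills the other $v_{i}$. As
$\langle v_{i},v_{0}\rangle\neq 0$ only for $i=2p-1$, $\beta$ is elementary.
Finally, $H$ acts on the associated graded algebra of the filtration by length,
so it preserves the line $k\omega$. Being unipotent, it lies in $SO(V)$.
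\end{proof}

Normalize $\delta$ so that $v_{i}$ has weight $2i-2p+1$.

\begin{lemma}
\label{stable}
The module $V$ is stable.
\end{lemma}

\begin{proof}
By~(ii), a graded submodule $F$ is spanned by $v_{0},\ldots,v_{r-1}$ and
$v_{p},\ldots,v_{p+s-1}$ for some $0\leq r,s\leq p$. Then
\[\wt(F)=s^{2}-r(2p-r).\]
By~(iii), either $s\leq r$ or $(r,s)=(\frac{p-1}{2},\frac{p+1}{2})$. In the first
case $\wt(F)\leq 2r(r-p)\leq 0$, and $\wt(F)=0$ only if $r=s=0$ or $r=s=p$. In
the second case $\wt(F)=(1+2p-p^{2})/2<0$.
\end{proof}

\begin{lemma}
\label{epimorphic}
The group $B$ is epimorphic in $SO(V)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{stabilizer} and~\ref{stable}, it suffices to show that a connected
semisimple group $K$ with $B\subseteq K\subseteq SO(V)$, acting irreducibly on
$V$, is equal to $SO(V)$. Let $T$ be a maximal torus of $K$ containing the image
of $\delta$. It acts on $v_{i}$ by a character $\chi_{i}$, and these characters
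are distinct.
\medskip

\noindent
\textit{Step 1: two roots}. The duals of $\cP^{\Delta_{2}}$ and $\cP^{1}$ lie in
$\Lie(K)$, and hence so do their components under the action of $T$. So~(iv)
and~(ii) imply that
\[\alpha=\chi_{p+1}-\chi_{0}\qquad\text{and}\qquad
  \alpha'=\chi_{p+1}-\chi_{p}\]
are roots. Let $r_{i}=\langle\chi_{i},\alpha^{\vee}\rangle$. The reflection
$\chi_{i}-r_{i}\alpha$ is one of the $\chi_{j}$, and evaluating on $\delta$ gives
$j=i-(p+1)r_{i}$. As $0\leq j\leq 2p-1$, we obtain
\begin{equation}
\label{pairing}
|r_{i}|\leq 1\ \text{ for all $i$},\qquad r_{p}=0.
\end{equation}
Since $r_{p+1}-r_{0}=2$ we have $r_{p+1}=1$, so
$\langle\alpha',\alpha^{\vee}\rangle=1$. Thus $\alpha$ and $\alpha'$ belong to
the same simple factor $K_{1}$ of $K$.
\medskip

\noindent
\textit{Step 2: $K$ is simple}. Over the simply-connected cover of $K$, write
$V=V_{1}\otimes V_{2}$, where $K_{1}$ acts on $V_{1}$ and the other factors act
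on $V_{2}$. Partition $\{0,\ldots,2p-1\}$ according to the restriction of
$\chi_{i}$ to the other factors. Each part has $\dim V_{1}$ elements, and
evaluating on $\delta$ shows that the parts are translates of one another. By
Step~1, the indices $0$, $p$ and $p+1$ lie in one part. So $\dim V_{1}\geq 3$,
and $\dim V_{2}$ is $1$ or $2$.

If $\dim V_{2}=2$ then the parts are $S$ and $S+t$ for some $t>0$. This forces
$S$ to consist of alternate blocks of length $t$, and $t$ to be $1$ or $p$. In
both cases $0$ and $p$ lie in different parts, a contradiction. Hence
$\dim V_{2}=1$ and $K=K_{1}$.
\medskip

\noindent
\textit{Step 3: the type of $K$}. Let $\chi$ be the highest $T$-weight of $V$ and
let $\theta$ be the highest root. By~(\ref{pairing}), $\chi$ takes a value at
most $1$ on every Weyl conjugate of $\alpha^{\vee}$. These include either
$\theta^{\vee}$ or the highest coroot, so $\langle\chi,\theta^{\vee}\rangle=1$.
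Every root has the form $\chi_{i}-\chi_{j}$ and so is even on $\delta$, whereas
$\chi$ is odd on $\delta$. Thus $\chi$ is not in the root lattice. From the
tables of root systems, either $\chi$ is minuscule and $K$ is not of type $C$, or
$K$ is of type $C$ and $\chi$ is a fundamental weight of odd index.

In the second case the invariant bilinear form on $V$, which is unique up to a
scalar, is alternating~\cite[Lemma 79]{St}. This contradicts $K\subseteq SO(V)$.
In the first case, $V$ is an exterior power of the natural module in type $A$, or
a spin module, or the natural module in type $D$, or has dimension $27$ or $56$.
The dimension $2p$ is not $27$, $56$ or a power of $2$. A self-dual exterior
power has dimension $\binom{2j}{j}$. If this equals $2p$ then $p\leq 2j$, so
$\binom{2j}{j}\leq 4j$, which forces $j=2$ and $p=3$. That module is the natural
one for $A_{3}=D_{3}$. So in all cases $K$ has type $D_{p}$, and comparing
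dimensions gives $K=SO(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PD}]
Lemmas~\ref{loophomology} and~\ref{epimorphic} verify the hypotheses of
Theorem~\ref{criterion}. By the rational Hurewicz Theorem,
$\pi_{b+iq}(M)\otimes\mathbb{Q}\neq 0$ for $0\leq i\leq 2p-2$. These degrees are
even and their sum exceeds $3b$, so $M$ is rationally hyperbolic.
\end{proof}

\section{Realization by a manifold}
\label{sec:manifold}

We first realize the Steenrod operations and the duality pairing stably, and then
use surgery.

\begin{lemma}
\label{complexE}
There is a finite complex $E$ with one cell in each dimension $b+iq$,
$0\leq i\leq 2p-1$, besides the basepoint, whose mod-$p$ cohomology satisfies
{\rm (ii)}, {\rm (iii)} and {\rm (iv)} of Theorem~\ref{PD}. There is also a
stable map $\sigma\colon S^{3b}\to E\wedge E$ such that the pairing
$\langle u\otimes u',\sigma\rangle$ on $\widetilde{H}^{*}(E;\Fp)$ is symmetric
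and nondegenerate.
\end{lemma}

\begin{proof}
Let $m=b/2=(2p-1)(p-1)$ and let $\xi$ be the canonical line bundle over
$\CP^{m}$. Choose $s>0$ so that $2s+m+1$ is divisible by $p^{2}$ and by the
$p$-part of the order of $\xi$ in the finite group $\widetilde{J}(\CP^{m})$. Let
$C=\CP^{s+m}/\CP^{s-1}$ be the Thom space of $s\xi$. Its reduced cohomology has
basis $x^{a}$ for $s\leq a\leq s+m$.

Work stably and at $p$. The normal bundle of $\CP^{m}$ is $-(m+1)\xi$, which is
fibre homotopy equivalent to $2s\xi$. So the top class of the Thom space of$2s\xi$ is spherical. Composing with the Thom diagonal gives a map
$S^{4s+2m}\to C\wedge C$ on which all the classes $x^{a}\otimes x^{a'}$ with
$a+a'=2s+m$ take the same unit value. The splitting of $\CP^{\infty}$ according
to dimension modulo $q$~\cite{MNT} gives a summand $C'$ of $C$ whose cohomology
has basis
\[x^{a_{i}},\qquad a_{i}=s+i(p-1),\qquad 0\leq i\leq 2p-1.\]
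As $a_{i}+a_{2p-1-i}=2s+m$, projecting to $C'\wedge C'$ gives a symmetric
nondegenerate pairing.

We have $2s\equiv 3p-2\pmod{p^{2}}$, and hence
\[2a_{i}\equiv 2(p-1-i)+(2i+1)p\pmod{p^{2}}.\]
On $x^{a}$, the operations $\cP^{1}$ and $\cP^{\Delta_{2}}$ have coefficient $a$,
and $\cP^{p}$ has coefficient $\binom{a}{p}$. Now $a_{i}\equiv -1-i\pmod p$,
which gives (ii) and~(iv). For $0\leq i\leq p-1$, Lucas' Theorem gives
$2\binom{a_{i}}{p}\equiv 2i+1\pmod p$, which gives~(iii).

The cells of $\Sigma^{b-2s}C'$ lie in dimensions $b$ through $2b$, so by the
Freudenthal Theorem its attaching maps desuspend. Multiplying these and the
pairing by integers prime to $p$ produces $E$ and $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=3b$ and $Y=\Omega\Sigma E$. For $u\in\widetilde{H}^{*}(E)$, with any
coefficients, let $\bar{u}\in H^{*}(Y)$ be the cohomology suspension of
$\Sigma u$. It is primitive, it restricts to $u$ on $E$, and $u\mapsto\bar{u}$
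commutes with Steenrod operations. Let $x$ generate $H^{b}(E;\Z)$.
\medskip

\noindent
\textit{Step 1: a bordism class}. Using the stable splitting of a product and the
loop multiplication, define stable maps
\begin{align*}
\sigma_{2}\colon S^{n}&\stackrel{\sigma}{\longrightarrow}E\wedge E
   \longrightarrow E\times E\longrightarrow Y,\\
\sigma_{3}\colon S^{n}&\longrightarrow S^{b}\times S^{b}\times S^{b}
   \longrightarrow Y.
\end{align*}
If $u$ and $u'$ are mod-$p$ classes whose degrees add up to $n$, then primitivity
gives
\[\langle\bar{u}\bar{u}',\sigma_{2}\rangle
   =2\langle u\otimes u',\sigma\rangle,\qquad
  \langle\bar{u}\bar{u}',\sigma_{3}\rangle=0.\]
The second equation holds because one of $u,u'$ has degree greater than $b$.
Integrally, $\langle\bar{x}^{3},\sigma_{3}\rangle=\pm 6$ and
$\langle\bar{x}^{3},\sigma_{2}\rangle
=3\langle x^{2}\otimes x+x\otimes x^{2},\sigma\rangle$. So, whether or not $p=3$,
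there is an integer $t$ for which
$\langle\bar{x}^{3},\sigma_{2}+t\sigma_{3}\rangle$ is divisible by $p$ but not by
$p^{2}$. By the Pontryagin-Thom construction, $\sigma_{2}+t\sigma_{3}$ is
represented by a closed framed $n$-manifold $M$ with a map $f\colon M\to Y$.
\medskip

\noindent
\textit{Step 2: surgery}. Let $h=n/2$. Then $h$ is even and
$h\equiv p-1\pmod q$. By framed surgery below the middle dimension we may assume
that $f$ is $h$-connected. In degrees less than $2b$ the homology of $Y$ is that
of $E$, so it vanishes in degrees $h-1$, $h$ and $h+1$. Therefore $H_{h}(M;\Z)$
is free and, by the relative Hurewicz Theorem, is isomorphic to $\pi_{h+1}(f)$.
So each of its elements is represented by a sphere that is null homotopic in $Y$.

As $M$ is framed, its intersection form is even and has signature zero, so the
form is hyperbolic. Framed surgery on a basis of a Lagrangian, as
in~\cite[Section 7]{KM}, kills $H_{h}(M;\Z)$ without changing the lower homology
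groups, and $f$ extends over the trace. The resulting manifold is
simply-connected, and by Poincar\'{e} Duality it has the homology groups required
in Theorem~\ref{PD}.
\medskip

\noindent
\textit{Step 3: the cohomology of $M$}. The numbers calculated in Step~1 are
bordism invariants. Since $f^{*}\bar{x}$ generates $H^{b}(M;\Z)$, condition~(i)
holds. Since the pairing in Lemma~\ref{complexE} is nondegenerate and $p$ is odd,
the map $u\mapsto f^{*}\bar{u}$ is injective on $\widetilde{H}^{*}(E;\Fp)$. It is
therefore an isomorphism in degrees $b$ through $2b$. It commutes with Steenrod
operations, so (ii), (iii) and~(iv) hold.

Now apply Theorem~\ref{PD}. The last assertion in~(c) follows from the James
splitting
$\Sigma^{\infty}\Omega\Sigma A\simeq\bigvee_{j\geq 1}\Sigma^{\infty}A^{\wedge j}$.
\end{proof}

\section{The case when the dimension is at most $3b-2$}
\label{sec:range}

\begin{proof}[Proof of Proposition~\ref{range}]
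Localize at $p$ and write $M=M_{0}\cup_{f}e^{n}$. By Poincar\'{e} Duality $M_{0}$
has the homotopy type of a complex of dimension at most $n-b\leq 2b-2$, so it is
a suspension. Let $g$ be its self-map of degree $-1$.

As $M$ is stably parallelizable, $f$ is stably trivial. As $n-1\leq 3b-3$, the
natural metastable $EHP$-sequence shows that $f$ comes from
$\pi_{n}^{S}((M_{0}\wedge M_{0})_{h\Sigma_{2}})$. Since $p$ is odd, this group is
a natural quotient of $\pi_{n}^{S}(M_{0}\wedge M_{0})$, on which $g\wedge g$ acts
as the identity. Hence $g\circ f\simeq f$, and $g$ extends to a self-map
$\bar{g}$ of $M$ of degree one.

By~\cite{BeBo}, $U=H_{*}(\Omega M)$ is $T(V)/(\omega)$, where $V$ is the
desuspension of $\widetilde{H}_{*}(M_{0})$ and $\omega$ is a quadratic Lie
element. For degree reasons $V$ is primitive and $\Omega\bar{g}$ acts on it by
$-1$. Use the loop multiplication to form $\theta_{\pm}=1\pm\Omega\bar{g}$, and
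let $Y_{\pm}$ be the mapping telescopes. On primitives of length $m$,
$\theta_{\pm}$ acts by $1\pm(-1)^{m}$. The homology of $Y_{\pm}$ is isomorphic to
the eventual image of $\theta_{\pm}$. This is a subcoalgebra of $U$, whose
primitives are those of even length for $Y_{+}$ and those of odd length for
$Y_{-}$. Both sets of primitives are nonzero, since $\dim V\geq 3$.

The map $e\colon\Omega M\to Y_{+}\times Y_{-}$ is injective on primitives, so it
is injective in homology. Each $H^{*}(Y_{\pm})$ is a quotient of $U^{*}$. It is
therefore a graded commutative algebra with trivial $p^{th}$ powers, generated by
the duals of its primitives. By the Poincar\'{e}-Birkhoff-Witt Theorem for
restricted Lie algebras, $H_{*}(Y_{+}\times Y_{-})$ is no larger than $U$ in any
degree. So $e$ is an isomorphism in mod-$p$ homology.

The eigenvalues of $\bar{g}$ on rational homotopy are products of its eigenvalues
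on rational homology, so they are $\pm 1$. The rational homotopy groups of
$Y_{+}$ and $Y_{-}$ are the two generalized eigenspaces. Thus $e$ is also a
rational equivalence, and hence a $p$-local homotopy equivalence.
\end{proof}

\begin{remark}
The splitting in this proof separates words of even and odd length. In
Theorem~\ref{main} the class $x_{0}^{3}$ is nonzero, which first becomes possible
in dimension $3b$. It gives a Bockstein that joins the two parities.
\end{remark}

\end{document}
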